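\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Fl}{{F\ell}}
\newcommand{\n}{{\mathfrak n}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title[Where general isotropic flags are general]{Where general isotropic flags are general}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N15}
\keywords{Schubert calculus, isotropic flags, flag manifolds, transversality}
\begin{abstract}
 We classify the type $A$ flag manifolds in which Schubert varieties given by general
 isotropic flags always meet transversally, for all symplectic and orthogonal groups in
 characteristic zero. This extends Sottile's theorem for Grassmannians, which we also
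 prove in odd characteristic.
\end{abstract}
\maketitle

Let $V$ be a vector space of dimension $m$ over an algebraically closed field $\Bbbk$ of
characteristic other than $2$. For a nonempty set $\alpha\subset\{1,\dotsc,m{-}1\}$, let
$\Fl_\alpha$ be the manifold of flags $F_\bullet=(F_a)_{a\in\alpha}$ in $V$ with
$\dim F_a=a$. A complete flag $E_\bullet$ decomposes $\Fl_\alpha$ into Schubert cells, and
cells given by general flags meet transversally. In characteristic zero this is due to
Kleiman~\cite{Kl}. Hodges and Yin~\cite{HY} proved it in every characteristic, following
work of Belkale~\cite{Be} and Vakil~\cite{Va} on Grassmannians.

Now give $V$ a nondegenerate alternating or symmetric form $\langle\,,\,\rangle$, with
group $K=Sp(2n)$, $SO(2n{+}1)$, or $SO(2n)$. A complete flag is \emph{isotropic} if
$E_i^\perp=E_{m-i}$ for all $i$. Let $X$ be a $K$-orbit of isotropic flags. (There are two
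orbits for $SO(2n)$, and otherwise one.) By \emph{general isotropic flags} we mean a general
point $E=(E^1_\bullet,\dotsc,E^s_\bullet)$ of $X^s$. The results above do not apply to such
flags, but the following is known.

\begin{proposition}[Belkale and Kumar~\cite{BK}, Sottile~\cite{So}]\label{P:known}
 Let $\Bbbk=\C$ and let $K$ be $Sp(2n)$ or $SO(2n{+}1)$. In any Grassmannian of $V$,
 Schubert varieties given by general isotropic flags meet properly~\cite{BK}, and
 transversally at the general point of each component of their intersection~\cite{So}.
\end{proposition}

Sottile specializes to flags osculating a rational normal curve and applies a theorem of
Mukhin, Tarasov, and Varchenko~\cite{MTV}. He observes that this method reaches neither
$SO(2n)$ nor other flag manifolds. We determine exactly how far the conclusion extends.
Call $\alpha$ \emph{admissible} in the following cases.
\[
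 \begin{array}{ll}
  K=Sp(2n):&\alpha\subset\{a,a{+}1\}\ \text{ for some }a,\\[2pt]
  K=SO(2n{+}1):&\alpha\subset\{1,a,2n\}\ \text{ for some }a,\\[2pt]
  K=SO(2n):&n\text{ is even, and }\alpha=\{1\}\text{ or }\alpha=\{2n{-}1\}.
 \end{array}
\]

\begin{theorem}\label{T:main}
 In characteristic zero, the following are equivalent.
 \begin{enumerate}
  \item[(i)] For every $s$, Schubert cells in $\Fl_\alpha$ given by $s$ general isotropic
    flags meet transversally at every point of their intersection.
  \item[(ii)] For every $s$, Schubert varieties in $\Fl_\alpha$ given by $s$ general
    isotropic flags meet properly.
  \item[(iii)] The set $\alpha$ is admissible.
 \end{enumerate}
\end{theorem}

\begin{theorem}\label{T:odd}
 In odd characteristic, {\rm (ii)} and {\rm (iii)} are equivalent, and {\rm (i)} holds for
 every Grassmannian when $K$ is $Sp(2n)$ or $SO(2n{+}1)$.
\end{theorem}

A Schubert variety is the union of a cell and cells of smaller dimension. Thus (i) implies
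both (ii) and the generic transversality of Proposition~\ref{P:known}, and it is a stronger
statement even for Grassmannians. The list for $SO(5)$ includes $\Fl_{\{1,3\}}$, where
Schubert varieties given by osculating flags need not meet properly~\cite{RSSS}. We do not
know whether (i) holds in odd characteristic for all admissible $\alpha$.

Our proofs count dimensions, and use neither Proposition~\ref{P:known} nor~\cite{MTV}. They
build on two earlier ideas. One is that the global nilpotent cone is
Lagrangian~\cite{La,Gi}; Hodges and Yin also obtain transversality from isotropy in a
cotangent bundle. The other is Belkale and Kumar's comparison of $Sp(2n)$ with
$SO(2n{+}1)$ along a common isotropic subspace.

\bigskip

We first restate transversality in terms of operators. For a flag $F_\bullet$, let
$\n(F_\bullet)$ be the space of operators sending each member of
$0\subset F_\bullet\subset V$ into the preceding one. Under the trace form, this is the
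cotangent space of $\Fl_\alpha$ at $F_\bullet$, and $\n(F_\bullet)\cap\n(E_\bullet)$ is the
conormal space of the Schubert cell for $E_\bullet$ through $F_\bullet$. A \emph{relation}
on $E=(E^1_\bullet,\dotsc,E^s_\bullet)$ is a tuple $x=(x_1,\dotsc,x_s)$ with
\[
   x_i\in\n(E^i_\bullet)\qquad\text{and}\qquad x_1+\dotsb+x_s=0\,.
\]
It is a relation \emph{at} $F_\bullet$ if every $x_i$ lies in $\n(F_\bullet)$. The cells
through $F_\bullet$ are transverse there exactly when there is no nonzero relation at
$F_\bullet$. We exclude relations with the following remark.
\begin{equation}\label{Eq:principle}
 \parbox{0.85\textwidth}{If a constructible set of pairs $(E,x)$ with $E\in X^s$ and
 $x\ne0$ is stable under scaling $x$ and has dimension at most $\dim X^s$, then its image in
 $X^s$ is not dense.}
\end{equation}

Write $x^*$ for the adjoint of an operator $x$. If $E_\bullet\in X$, then $\n(E_\bullet)$
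is stable under adjoints. Its skew-adjoint part is the cotangent space of $X$, and the
restriction of covectors to $X$ is $x\mapsto\frac12(x-x^*)$. Most of our work goes into the
self-adjoint part.

\begin{proposition}\label{P:key}
 If $\alpha$ is admissible, then a general $E\in X^s$ has no nonzero self-adjoint relation
 at any point of $\Fl_\alpha$.
\end{proposition}

Before proving this, we deal with the skew-adjoint part. A tuple $y$ of operators makes $V$
a module over the free algebra on $s$ letters. Call $y$ \emph{balanced} if the modules given
by $y$ and $-y$ have the same composition factors. A relation at a flag is balanced, as it
acts by zero on each composition factor. A pair $(E,y)$, where $y$ is a relation on $E$, is a
point in the cotangent bundle of a product of complete flag manifolds.

\begin{lemma}\label{L:balanced}
 The canonical $1$-form vanishes on the smooth locus of any irreducible variety $Z$ of pairs
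 $(E,y)$ in which $y$ is a balanced relation. Consequently, the pairs with $E\in X^s$ and $y$
 a skew-adjoint balanced relation form a set of dimension at most $\dim X^s$.
\end{lemma}

\begin{proof}
 By the Brauer--Nesbitt Theorem, $y$ is balanced if and only if $f(y)$ and $f(-y)$ have the
 same characteristic polynomial for every noncommutative polynomial $f$. This is a closed
 condition, and it passes to the generic point of $Z$ over the algebraic closure of
 $L=\Bbbk(Z)$. The generic tuple is then balanced over $L$, because nonisomorphic simple
 modules have no common composition factor after a field extension.

 For any tuple $y$ of nilpotent matrices over $L$ with sum zero, choose invertible matrices
 $g_i$ over $L$ such that $u_i=g_i^{-1}y_ig_i$ is strictly upper triangular, and set
 \[
    \theta(y)\ :=\ \sum_i\tr(y_i\,dg_i\,g_i^{-1})\ \in\ \Omega^1_{L/\Bbbk}\,.
 \]
 Suppose that $g_ih$ is another choice, and write $h=bwb'$ with $b,b'$ upper triangular and
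 $w$ a permutation matrix. The $i$th term changes by
 \[
   \tr(u_i\,dh\,h^{-1})\ =\ \tr(u_i\,db\,b^{-1})+\tr(h^{-1}u_ih\,b'^{-1}db')\ =\ 0\,.
 \]
 Thus $\theta(y)$ is well defined. It is invariant under simultaneous conjugation because
 $\sum y_i=0$. If $y$ is block upper triangular, we may take the $g_i$ block diagonal, and so
 $\theta$ is additive over composition factors. For balanced $y$ we obtain
 $\theta(y)=\theta(-y)=-\theta(y)$, whence $\theta(y)=0$. At the generic point of $Z$, let
 $g_i$ carry the standard flag to $E^i_\bullet$. Then $\theta(y)$ is the canonical $1$-form.

 If $Z\subset T^*X^s$, it follows that the symplectic form of $T^*X^s$ vanishes on the smooth
 locus of $Z$, and so $\dim Z\le\dim X^s$.
\end{proof}

We will need the standard fact that every flag in $V$ has an adapted basis with an involution
$b\mapsto\bar b$ such that
\begin{equation}\label{Eq:basis}
   \langle b,b'\rangle\ne0\quad\Longleftrightarrow\quad b'=\bar b\,,
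\end{equation}
so that $K$ has finitely many orbits on $\Fl_\alpha$; see~\cite[\S10]{RS}.

\begin{proof}[Proof that {\rm (iii)} suffices in Theorems~\ref{T:main} and~\ref{T:odd}]
 We assume Proposition~\ref{P:key}. For (i), we must show that if $E$ is general, then every
 relation at a point of $\Fl_\alpha$ is self-adjoint. If this fails in characteristic zero,
 then an irreducible variety $Z$ of such pairs $(E,x)$ with $x\ne x^*$ dominates $X^s$. The
 map $Z\to X^s$ is a submersion at a general point. There the covector $x$ annihilates
 $T_EX^s$ by Lemma~\ref{L:balanced}, which says that $x=x^*$, a contradiction.

 In any characteristic, let $x$ be a relation at a point $H$ of a Grassmannian, and set
 $y=x-x^*$ and $R=H\cap H^\perp$. Each $y_i$ annihilates $R$, has image in $R^\perp$, and
 sends each summand of $R^\perp/R=H/R\oplus H^\perp/R$ to the other. Changing the sign on one
 summand conjugates $y$ to $-y$ on $R^\perp/R$, so $y$ is balanced. By
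 Lemma~\ref{L:balanced} and~\eqref{Eq:principle}, $y=0$ when $E$ is general.

 For (ii) in any characteristic, let $O\subset\Fl_\alpha$ be a $K$-orbit. Its conormal space
 $N_F$ at $F_\bullet$ consists of self-adjoint operators. Partition the intersection of $O$
 with a Schubert cell for $E_\bullet\in X$ of codimension $c$ into locally closed pieces on
 which $\nu=\dim N_F\cap\n(E_\bullet)$ is constant. Considering tangent spaces, such a piece
 has codimension at least $c-\nu$ in $O$. General $K$-translates of $s$ pieces meet properly
 in $O$ in every characteristic~\cite{Kl}. If their intersection contains a point
 $F_\bullet$, its codimension in $\Fl_\alpha$ is therefore at least
 $\dim N_F+\sum(c_i-\nu_i)$. This is at least $\sum c_i$, as the subspaces
 $N_F\cap\n(E^i_\bullet)$ of $N_F$ are independent by Proposition~\ref{P:key}.
\end{proof}

\bigskip

We turn to Proposition~\ref{P:key}. Regard $a\otimes b\in V\otimes V$ as the operator
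$v\mapsto\langle b,v\rangle a$. Its adjoint is $\varepsilon\,b\otimes a$, where
$\varepsilon=1$ for a symmetric form and $\varepsilon=-1$ for an alternating form. Write
$a\cdot b:=a\otimes b+b\otimes a$, and let $P\cdot Q$ be the span of these tensors for
$a\in P$ and $b\in Q$. The map $F_\bullet\mapsto F_\bullet^\perp$ identifies $\Fl_\alpha$
with $\Fl_{m-\alpha}$ and respects the Schubert cells of each isotropic flag. We refer to
this as duality.

For $SO(2n)$, we may assume by duality that $\alpha=\{1\}$. A self-adjoint relation at the
line $\Bbbk e$ consists of multiples of $e\otimes e$, and $e\otimes e\in\n(E^i_\bullet)$ only
if $e\in E^i_n$. As $n$ is even, two general maximal isotropic subspaces in one family meet
in $0$. This proves Proposition~\ref{P:key} for $SO(2n)$.

For the rest of its proof, $K$ is $Sp(2n)$ or $SO(2n{+}1)$. Let $V'$ be the defining
representation of the other of these two groups and $X'$ its variety of isotropic flags. The
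two groups have the same Weyl group, so corresponding flag manifolds and Bruhat cells have
equal dimensions. Given an isotropic subspace $R\subset V$, identify it with an isotropic
subspace of $V'$. By the Bruhat decomposition, a flag $E_\bullet$ in $X$ or $X'$ is spanned by
the initial segments of a basis $e_{-n},\dotsc,e_n$ (omit $e_0$ in the symplectic case) such
that $\langle e_i,e_j\rangle\neq0$ exactly when $i+j=0$, and
$R=\Span\{e_j\mid j\in I\}$ for some $I$ with $I\cap-I=\emptyset$. We may arrange that any
given nonzero vector of $R$ belongs to this basis. Then
\[
   \n(E_\bullet)\ =\ \Span\{e_i\otimes e_j\mid i+j<0\}\,.
\]
The \emph{trace} of $E_\bullet$ on $R$ is the filtration $\Phi$ with
$\Phi_j=R\cap\Span\{e_i\mid i\le j\}$. It determines
$\n(E_\bullet)\cap(R\otimes R)=\sum_{i+j<0}\Phi_i\otimes\Phi_j$. The same traces occur for $V$
and $V'$. Let $X_\Phi\subset X$ and $X'_\Phi\subset X'$ be the sets of flags with trace $\Phi$.
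Then
\begin{equation}\label{Eq:BC}
   \dim X_\Phi\ =\ \dim X'_\Phi\,.
\end{equation}
Indeed, the flags with a given $I$ form an orbit of the stabilizer of $R$, whose Bruhat cells
have the same indices for both groups, and the trace maps this orbit equivariantly onto the
complete flag manifold of $R$.

Say that a relation $x$ has \emph{square zero} if $x_ix_j=0$ for all $i,j$. Let
$X^\circ\subset X^s$ be the $K$-stable open set of tuples having no nonzero self-adjoint
relation of square zero.

\begin{lemma}\label{L:square}
 The set $X^\circ$ is dense in $X^s$.
\end{lemma}

\begin{proof}
 For such a relation $x$, the space $R=\sum\im x_i$ is isotropic and $x_i\in R\otimes R$. As
 operators on $V'$, the tensors $x_i$ are skew-adjoint. They form a relation of square zero,
 hence a balanced relation, on any flags in $X'$ with the same traces as the $E^i_\bullet$.
 In both spaces $x$ determines $R$. By~\eqref{Eq:BC} and Lemma~\ref{L:balanced} for $V'$, the
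 pairs $(E,x)$ have dimension at most $\dim (X')^s=\dim X^s$. Now apply~\eqref{Eq:principle}.
\end{proof}

A self-adjoint relation at a point of a Grassmannian has square zero. For $Sp(2n)$, so does
one at a flag $F_a\subset F_{a+1}$. Its operators have image in $F_{a+1}\cap F_a^\perp$, which
is isotropic, being spanned by $F_a\cap F_a^\perp$ and at most one further vector. This proves
Proposition~\ref{P:key} for $Sp(2n)$.

Let $K=SO(2n{+}1)$. It suffices to consider flags $F_1\subset F_a\subset F_{2n}$. Choose a
basis as in~\eqref{Eq:basis}, and let $f(b)\in\{1,2,3,4\}$ record the first of
$F_1,F_a,F_{2n},V$ which contains $b$. The self-adjoint part $N$ of $\n(F_\bullet)$ is spanned
by the $b\cdot b'$ with $f(b)<f(\bar b')$ and $f(b')<f(\bar b)$. Let $R$ be the isotropic
subspace spanned by the $b$ with $f(b)<f(\bar b)$, and let $e,e'$ be the basis vectors with
$f(e)=1$ and $f(\bar e')=4$. If $b\cdot b'\in N$ and $b'\notin R$, then
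$f(\bar b)-f(b)\ge2$, so $b$ lies in $R$ and is $e$ or $e'$. When $e=e'$, this gives
\begin{equation}\label{Eq:one}
   N\ \subset\ R\cdot R+e\cdot e^\perp,\qquad 0\neq e\in R\,.
\end{equation}
When $e\ne e'$, let $U$ and $U'$ be spanned by the $b$ for which $f(b)=f(\bar b)$ is $2$ and
$3$, respectively. Then $R,U,U'$ are independent and mutually orthogonal, and
\begin{equation}\label{Eq:two}
   N\ \subset\ R\cdot R+e\cdot U+e'\cdot U'.
\end{equation}
If $e$ or $e'$ is not in $R$, its term may be dropped, and then $N$ is zero or lies in a space
of the form~\eqref{Eq:one}. We therefore assume in~\eqref{Eq:two} that $e,e'$ are independent
vectors of $R$. Lemmas~\ref{L:one} and~\ref{L:two} will complete the proof of
Proposition~\ref{P:key}.

\begin{lemma}\label{L:one}
 A general $E\in X^s$ has no nonzero relation whose operators lie in a space of the
 form~\eqref{Eq:one}.
\end{lemma}

\begin{proof}
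 We bound the dimension of the set of such pairs $(E,x)$ with $E\in X^\circ$ by comparing it
 with a set of relations in the symplectic space $V'$. Put $\ell=\Bbbk e$. Shrinking $R$, we
 assume that
 \begin{equation}\label{Eq:support}
   R/\ell\ \text{ is the sum of the images of the $x_i$ acting on }\ell^\perp/\ell\,.
 \end{equation}
 For now fix $e$ and $R$, and put $r=\dim R$ and $D=2n-r$. Then $R^\perp$ has dimension
 $D+1$ in $V$ and $D$ in $V'$.

 For a flag $E_\bullet$ in $X_\Phi$ or $X'_\Phi$, choose its basis so that $e=e_c$, and set
 $C(E_\bullet)=\Span\{e_j\mid j<-c\}$. The index $c$, the space $C(E_\bullet)\cap R$, and the
 image of $C(E_\bullet)$ in $R^*$ depend only on $\Phi$. So does
 $h=\dim C(E'_\bullet)\cap R^\perp$ for $E'_\bullet\in X'_\Phi$. For $E_\bullet\in X_\Phi$
 there are two cases. If $c>0$, then $C(E_\bullet)$ is isotropic and meets $R^\perp$ in
 dimension $h$. If $c<0$, then $C(E_\bullet)\cap R^\perp$ has dimension $h+1$ and contains the
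 nonisotropic vector $e_0$.

 Let $\Phi^i,c_i,h_i$ belong to $E^i_\bullet$. As $c_i<0$ means that
 $e\otimes e\in\n(E^i_\bullet)$, and $E\in X^\circ$, at most one $c_i$ is negative. Using the
 basis of $E^i_\bullet$, write
 \[
   x_i\ =\ q_i+e\cdot u_i\,,\qquad q_i\in(R\cdot R)\cap\n(E^i_\bullet),\quad
   u_i\in C(E^i_\bullet)\,,
 \]
 where $u_i\notin R$ for $i$ in some set $T$, and $u_i=0$ otherwise. The set $T$ is nonempty
 since $E\in X^\circ$. Let $\lambda_i\in R^*$ be the restriction of $\langle u_i,\cdot\rangle$.
 We have $u:=\sum u_i\in R$, so $|T|\ge2$ and $\sum\lambda_i=0$. Fix $T$ and the dimensions
 of the $\Phi^i_j$, and let $\mathcal B$ be the constructible set of all tuples
 $\beta=(\Phi^i,q_i,\lambda_i)_{i=1}^s$ which arise. Note that $\beta$ determines $u$. Put
 \[
    \delta\ :=\ \sum_{i=1}^s\dim X_{\Phi^i}+\sum_{i\in T}h_i-D\,.
 \]

 \emph{The choices of $(E^i_\bullet,u_i)_i$ over $\beta$ have dimension at most $\delta$.}
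 Let $i\in T$, and let $Q$ be the set of vectors outside $R$ which restrict to $\lambda_i$ and
 have the same norm as $u_i$. It has dimension $D$. By Witt's Theorem, it is an orbit of the
 group of isometries fixing $R$ pointwise, and this group preserves $X_{\Phi^i}$. In both
 cases above, $\dim C(E_\bullet)\cap Q\le h_i$ for $E_\bullet\in X_{\Phi^i}$. Hence, given
 $u_i$, the choices of $E^i_\bullet$ have dimension at most $\dim X_{\Phi^i}+h_i-D$. All but
 at most one of the $u_i$ are isotropic and their sum is $u$, so they depend on at most
 $(|T|-1)D$ parameters. The claim follows.

 \emph{There is a family of dimension $\delta$ over $\beta$ in $V'$.} We seek flags
 $E'^i_\bullet\in X'_{\Phi^i}$ and vectors $u'_i\in C(E'^i_\bullet)$ which restrict to
 $\lambda_i$, vanish for $i\notin T$, and have sum $u$. Call $i\in T$ \emph{exceptional} if
 $\lambda_i=0$ and $C(E'^i_\bullet)\cap R^\perp\subset R$. Since $u_i\notin R$, this forces
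 $c_i<0$, and then $r=n$, as $C(E'^i_\bullet)$ contains a Lagrangian subspace. Let $T'$ be $T$
 without its exceptional index, if there is one. When there is one, each $u_i$ with $i\in T'$
 is isotropic and lies outside the maximal isotropic subspace $R$, so $\lambda_i\ne0$. Thus
 $|T'|\ge2$ in all cases.

 For exceptional $i$, choose $u'_i$ freely in the $h_i$-dimensional space
 $C(E'^i_\bullet)\cap R$. Next choose vectors $u'_i\notin R$ for $i\in T'$ with the required
 restrictions and sum. These form a dense open subset of an affine space of dimension
 $(|T'|-1)D$. In $V'$, the vectors outside $R$ restricting to $\lambda_i$ form a single orbit,
 of dimension $D$, under the isometries fixing $R$ pointwise. For $i\in T'$, this orbit meets
 each $C(E'^i_\bullet)$ in dimension $h_i$. So given $u_i'$, the choices of $E'^i_\bullet$ have
 dimension $\dim X'_{\Phi^i}+h_i-D$. By~\eqref{Eq:BC}, the total is $\delta$. The operators
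 $x'_i=q_i+e\cdot u'_i$ form a skew-adjoint relation on $E'$ at the flag
 $\ell\subset R\subset\ell^\perp$.

 \emph{For general choices, the $x'_i$ do not all commute.} Write $q\lambda\in R$ for the
 contraction of $q\in R\cdot R$ with $\lambda\in R^*$. Direct calculation in $V$ and in $V'$
 gives
 \begin{align}
   x_ix_j\ &=\ q_i\lambda_j\otimes e+e\otimes q_j\lambda_i
          +\langle u_i,u_j\rangle\,e\otimes e\,,\label{Eq:product}\\
   [x'_i,x'_j]\ &=\ e\cdot\bigl(q_j\lambda_i-q_i\lambda_j
          +\langle u'_i,u'_j\rangle e\bigr)\,.\label{Eq:commutator}
 \end{align}
 Say that $1,2\in T'$. If $|T'|\ge3$, then $u'_1$ and $u'_2$ vary independently in cosets of
 $R^\perp$. As $u'_1\notin R$, the function $\langle u'_1,u'_2\rangle$ is not constant, and
 the claim follows.

 Otherwise $T'=\{1,2\}$, so $\lambda_2=-\lambda_1$ and $\lambda_j=0$ for $j>2$. Suppose that
 the $x_i'$ commute. By~\eqref{Eq:commutator}, $q_j\lambda_1$ is zero for $j\notin T$ and lies
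 in $\ell$ for exceptional $j$. Let $M=\Bbbk\,e\otimes e$ if there is an exceptional index,
 and $M=0$ if not. Take $(E,x)$ over $\beta$ with $E\in X^\circ$. By~\eqref{Eq:product},
 $x_ix_j\in M$ whenever $i>2$ or $j>2$. As $\sum x_i=0$, we get
 $x_1^2\equiv-x_1x_2\equiv x_2^2$ modulo $M$. Now $x_i^2\in(R\cdot R)\cap\n(E^i_\bullet)$, and
 $M\subset\n(E^j_\bullet)$ for exceptional $j$. Since $E\in X^\circ$, we conclude that
 $x_1^2=x_2^2=0$, and so every $x_ix_j$ lies in $M$. If $M=0$, this contradicts
 $E\in X^\circ$. If $M\ne0$, then $\lambda_1\neq0$, while~\eqref{Eq:product} shows that
 $q_i\lambda_1\in\ell$ for all $i$. This contradicts~\eqref{Eq:support}, and proves the claim.

 In both spaces, the decompositions $x_i=q_i+e\cdot u_i$ of a given relation depend on
 $\kappa=\sum_{i\in T}\dim C(E^i_\bullet)\cap R$ parameters. Thus our pairs $(E,x)$ have
 dimension at most $\dim\mathcal B+\delta-\kappa$, and the noncommuting pairs $(E',x')$ have at
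 least this dimension. Finally, let the isotropic flag $\ell\subset R$ vary. A noncommuting
 $x'$ determines $\ell$ up to two choices by~\eqref{Eq:commutator}, and then determines $R$
 by~\eqref{Eq:support}. So the comparison of dimensions persists, and we conclude by
 Lemma~\ref{L:balanced} for $V'$ and~\eqref{Eq:principle}.
\end{proof}

The operators in~\eqref{Eq:two} have cube zero. We need to know how many conditions one such
operator imposes on an isotropic flag, and we find this by Spaltenstein's method of induction
on the first step of the flag~\cite{Sp}. For the geometry of self-adjoint nilpotent operators,
including the parallel with $\mathfrak{sp}_{2n}$ for operators of square zero,
see~\cite{CVX,HK}.

\begin{lemma}\label{L:fiber}
 Let $m=2n+1$ and let $x$ be a self-adjoint operator with $x^3=0$, having $v\le2$ Jordan
 blocks of size three and $p$ of size two, so that its rank is $r=2v+p$. Let $Y\subset X$ be a
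 nonempty constructible set of flags with $x\in\n(E_\bullet)$, and put
 $\gamma=\codim Y-\frac12r(m-r)$. Then $\gamma\ge0$. Moreover,
 \begin{enumerate}
  \item if $v=1$ and $\ker x\cap\im x\not\subset E_n$ throughout $Y$, then $\gamma\ge1$;
  \item if $v=2$, then $\gamma\ge p+1$, and $\gamma\ge p+2$ if $\im x^2\not\subset E_n$
     throughout $Y$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 We induct on $n$, the case $n=0$ being trivial. The isotropic line $E_1$ lies in $\ker x$.
 Write $E_1=\Bbbk x^jf$ with $j$ maximal. Then $E_1$ lies in a nondegenerate $x$-stable
 subspace $V_1$, which is the Jordan block generated by $f$ if $\langle x^jf,f\rangle\ne0$.
 Otherwise $V_1$ is the sum of two blocks of size $j+1$, generated by $f$ and by a vector
 $g\in\ker x^{j+1}$ with $\langle x^jf,g\rangle\ne0$. Computing in $V_1$ gives the type
 $(\bar v,\bar p)$ of the operator induced on $E_1^\perp/E_1$. The table lists this type, the
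 dimension $t$ of the set of such lines, and
 \[
   \Delta\ :=\ (m-2-t)-\tfrac12r(m-r)+\tfrac12\bar r(m-2-\bar r)\,,
   \qquad \bar r=2\bar v+\bar p\,.
 \]
 \[
  \begin{array}{c|c|c|c|c|c}
    &j&\langle x^jf,f\rangle&(\bar v,\bar p)&t&\Delta\\\hline
   \text{(a)}&0&0&(v,p)&m-r-2&0\\
   \text{(b)}&1&0&(v,p-2)&v+p-2&v\\
   \text{(c)}&1&\ne0&(v,p-1)&v+p-1&n-v-p\\
   \text{(d)}&2&0&(v-2,p+2)&v-2&v+p\\
   \text{(e)}&2&\ne0&(v-1,p)&v-1&v+p-1
  \end{array}
 \]
 We may assume that one case holds throughout $Y$. The quadric of isotropic lines has
 dimension $m-2$, so $\gamma\geq\Delta+\bar\gamma$, where $\bar\gamma$ is the least value for
 the fibers of $Y$ over this quadric. In case (c), the inequality $2n+1\ge3v+2p$ gives
 $\Delta\ge0$, and $\Delta\ge1$ if $v=2$. Hence $\gamma\ge0$ in all cases.

 For (1), the hypothesis passes to $E_1^\perp/E_1$ in cases (a) and (c). In case (b),
 $\Delta=1$. In case (e), $\Delta=p$, and $p\ge1$ as otherwise $\ker x\cap\im x=E_1$. For (2),
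 in cases (a)--(c) we have $\Delta\ge p-\bar p$, and $\im x^2\subset V_1^\perp$ is unchanged.
 In case (d), $\Delta=p+2$. In case (e), $\Delta=p+1$, and (1) applies to $E_1^\perp/E_1$ if
 $\im x^2\not\subset E_n$.
\end{proof}

\begin{lemma}\label{L:two}
 A general $E\in X^s$ has no nonzero relation whose operators lie in a space of the
 form~\eqref{Eq:two}.
\end{lemma}

\begin{proof}
 Let $E\in X^\circ$ and $x_i=q_i+e\cdot u_i+e'\cdot u'_i$, with $q_i\in R\cdot R$,
 $u_i\in U$, and $u'_i\in U'$. We may assume that the $u_i$ span $U$ and the $u'_i$ span $U'$.
 Moving their radicals into $R$, we may assume that $U$ and $U'$ are nondegenerate, and by
 Lemma~\ref{L:one} that both are nonzero. Let $S_i=\im x_i$ and $S=\sum S_i$. Then $S$
 contains $e$ and $e'$, and it maps onto $U\oplus U'$ modulo $R$. Replacing $R$ by $R\cap S$
 and lifting $U$ and $U'$ to $S$, we arrange that $S=R\oplus U\oplus U'$, with radical $R$. Put
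 \[
   r=\dim R\ge2\,,\qquad\rho=\dim S/R\ge2\,,\qquad\sigma=r+\rho\,,\qquad z=m-2r-\rho\ge0\,.
 \]

 The image $J_i$ of $S_i$ in $S/R$ is spanned by $u_i$ and $u'_i$. Let $d_i\le2$ be its
 dimension and $v_i$ the rank of the form on it. Then $x_i$ has rank $r_i=2d_i+k_i$ with
 $0\le k_i\le r-d_i$, and $v_i$ is the rank of
 \[
    x_i^2\ =\ \langle u_i,u_i\rangle\,e\otimes e+\langle u'_i,u'_i\rangle\,e'\otimes e'\,.
 \]
 Let $\pi_i$ be the dimension of
 $\n(E^i_\bullet)\cap\Span\{e\otimes e,e'\otimes e'\}$. Thus $\pi_i\ge1$ if $v_i\ge1$, and
 $\pi_i=2$ if $e,e'\in E^i_n$. We have
 \begin{equation}\label{Eq:three}
   \sum\pi_i\le2\,,\qquad\sum d_i\ge\rho+2\,,\qquad\tau:=\sum r_i-2\sigma\ge0\,.
 \end{equation}
 The first holds as $E\in X^\circ$, and the second as $\sum u_i=\sum u'_i=0$. For the third,
 the $x_i$ embed $V/S^\perp$ into the kernel of the surjection $\bigoplus S_i\to S$.

 Fix all of these integers. We count parameters for $(E,x)$, beginning with $S$ and the $J_i$,
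 which depend on
 \[
   \sigma(m-\sigma)-\tbinom{r+1}2\qquad\text{and}\qquad d_i(\rho-d_i)-\tbinom{d_i-v_i+1}2
 \]
 parameters. Once they are chosen, $x_i$ is a tensor of rank $r_i$ in the fixed space
 $R\cdot(R+S_i)$. A first-order deformation of $x_i$ therefore lies in
 $R\cdot(R+S_i)\cap S_i\cdot S=R\cdot S_i$. As $\bigoplus R\cdot S_i\to R\cdot S$ is
 surjective, the choices of $x$ with $\sum x_i=0$ have dimension at most
 \[
   \sum\dim R\cdot S_i-\dim R\cdot S\ =\
   \sum\Bigl(rr_i-\tbinom{r_i-d_i}2\Bigr)-r\sigma+\tbinom r2\,.
 \]
 Given $x$, Lemma~\ref{L:fiber} confines $E^i_\bullet$ to a set of codimension at least
 $\frac12r_i(m-r_i)+\gamma_i$, where $\gamma_i=2-\pi_i$ if $(d_i,v_i)=(2,1)$,
 $\gamma_i=k_i+3-\pi_i$ if $v_i=2$, and $\gamma_i=0$ otherwise. Adding these contributions,
 the dimension of the set of pairs $(E,x)$ exceeds $\dim X^s$ by at most
 \[
   -\frac{z\tau}2-r+\sum_i\Bigl(\tbinom{d_i+1}2-\tbinom{d_i-v_i+1}2-\gamma_i
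       +k_i\bigl(d_i-\tfrac{\rho-1}2\bigr)\Bigr)\,.
 \]
 Put $\eta_i=d_i-\frac{\rho-1}2$ if $v_i\le1$, and $\eta_i=1-\frac{\rho-1}2$ if $v_i=2$. The
 $i$th summand is at most $\pi_i+\eta_ik_i$, so the excess is at most
 \begin{equation}\label{Eq:excess}
    -\frac{z\tau}2-(r-2)+\sum_i\eta_ik_i\,.
 \end{equation}
 By~\eqref{Eq:principle}, it suffices to show that this is not positive.

 If $\rho\ge5$, then every $\eta_i\le0$. If $\rho=4$, then $\eta_i\le\frac12$, and $z\ge1$
 because $m$ is odd. By~\eqref{Eq:three}, $\tau\ge\sum k_i-2(r-2)$, so~\eqref{Eq:excess} is
 not positive. If $\rho=3$, say $\dim U'=1$. Then $\eta_i\le0$ unless $(d_i,v_i)=(2,1)$, in
 which case $\eta_i=1$, $k_i\le r-2$, and $x_i^2$ is a nonzero multiple of $e'\otimes e'$.
 This happens for at most one $i$ as $E\in X^\circ$, so again~\eqref{Eq:excess} is not
 positive.

 Lastly, $\rho=2$ cannot occur. In that case $d_i>0$ implies $\pi_i>0$, so exactly two
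 indices, say $1$ and $2$, have $d_i>0$. Then $u_2=-u_1$ and $u'_2=-u'_1$, so that
 $x_1^2=x_2^2\ne0$, which contradicts $E\in X^\circ$.
\end{proof}

\bigskip

It remains to show that (ii) fails when $\alpha$ is not admissible. The examples that follow
are valid over any $\Bbbk$. An improper intersection in $\Fl_\alpha$ pulls back to an improper
intersection in $\Fl_{\alpha'}$ whenever $\alpha\subset\alpha'$, so it is enough to treat the
minimal sets which are not admissible. For $\alpha=\{a<b\}$, put $u=b-a$ and $c=m-b$, so that
$\dim\Fl_\alpha=ac+u(a+c)$.

\emph{Let $K=Sp(2n)$ and $u\ge2$.} Choose $j\in\{1,2\}$ with $u+j$ odd. If $j=2$ then $a+c$ is
odd, so by duality we may assume that $c\ge j$. For $k=1,2$, consider the union of Schubert
cells
\[
   Y_kE_\bullet\ :=\ \{F_\bullet\mid F_a\subset E_k^\perp,\ F_b\cap E_k\ne0\}\,.
\]
For a fixed line of $E_k$, the flags in which it lies in $F_b$ but not in $F_a$ contribute a
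set of codimension $ka+c$, and those in which it lies in $F_a$ contribute one of codimension
$ka+c+u-k$. Thus $\codim Y_kE_\bullet\ge ka+c-k+1$, and (ii) would give
\[
   \dim\bigl(Y_1E^1_\bullet\cap\dotsb\cap Y_1E^u_\bullet\cap Y_jE^{u+1}_\bullet\bigr)
   \ \le\ (a-1)(c-j)-1\,.
\]
Let $W$ be a subspace of dimension $u+j$ containing $E^1_1,\dotsc,E^u_1$ and $E^{u+1}_j$. As
$u+j$ is odd, $W\cap W^\perp$ contains a line $\ell$. Choose $W_1\subset W$ of dimension $u+1$
containing $\ell,E^1_1,\dotsc,E^u_1$. It meets $E^{u+1}_j$ nontrivially. Whenever
$\ell\subset F_a\subset W^\perp$, we have $\dim(F_a+W_1)\le b$, and any $F_b\supset F_a+W_1$
gives a point of the intersection. These $F_a$ form a family of dimension $(a-1)(c-j)$, so
(ii) fails.

\emph{Let $K=SO(2n{+}1)$ and $a,c\ge2$.} We use the following count. Given a line inside a
hyperplane, the flags in which $F_a$ contains the line and $F_b$ lies in the hyperplane have
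codimension $m+u-1$. Since $a+c\le2n$, there are positive integers with $p_1+p_2=a$ and
$q_1+q_2=c$ such that $u_1=n-p_1-q_2$ and $u_2=n-p_2-q_1$ are nonnegative. Let $M$ be the set
defined by the Schubert conditions
\[
   \dim F_a\cap E^i_n\ge p_i\,,\qquad\dim F_b^\perp\cap E^i_n\ge q_i\qquad(i=1,2)\,.
\]
Its points are given by $F_a=P_1\oplus P_2$ and $F_b^\perp=Q_1\oplus Q_2$, where
$P_i,Q_i\subset E^i_n$ have dimensions $p_i,q_i$, with $P_1\perp Q_2$ and $P_2\perp Q_1$. As
$E^1_n$ and $E^2_n$ are dual, $M$ is the product of a flag manifold of $E^1_n$ and one of
$E^2_n$. Let $Y$ be the set of flags for which both $F_a$ and $F_b^\perp$ meet $E^3_2$
nontrivially. By our count, $\codim Y\ge m+u-3$. Under (ii), $M\cap Y$ would have at least
this codimension in $M$.

However, $E^3_2$ contains a nonzero vector $v_1+v_2$ of the hyperplane $E^1_n\oplus E^2_n$.
This vector is isotropic, so $v_1\perp v_2$. The points of $M$ with $v_i\in P_i\cap Q_i$ for
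$i=1,2$ lie in $Y$. By our count in each factor, they have codimension at most
$(n+u_1-1)+(n+u_2-1)=m+u-4$ in $M$, so (ii) fails.

\emph{Let $K=SO(2n)$.} Belkale and Kumar~\cite{BK} already noted that their theorem fails for
this group. First let $\alpha=\{a\}$, where by duality $a\le n$. If $n$ is odd, then
$E^1_n\cap E^2_n$ contains a line $\ell$. The conditions $F_a\subset E^1_n$ and
$F_a\cap E^2_n\ne0$ have expected dimension $(a-1)(n-a)-1$, but they hold on the
$(a-1)(n-a)$-dimensional set where $\ell\subset F_a\subset E^1_n$.

Suppose that $n$ is even and $a\ge2$. The conditions $\dim F_a\cap E^1_n\ge a-1$ and
$F_a\cap E^i_n\ne0$ for $i=2,\dotsc,a+2$ have expected dimension
\[
   a(2n-a)-(a-1)(n-1)-(a+1)(n-a+1)\ =\ a-2\,.
\]
For $i\ge3$, the space $E^i_n$ is the graph of a map $A_i\colon E^2_n\to E^1_n$ with
$\langle A_iv,v\rangle=0$ for all $v$. Pairs consisting of a line $\Bbbk v\subset E^2_n$ and
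an $(a{-}1)$-plane $P\subset E^1_n\cap v^\perp$ form a manifold of dimension
$n-1+(a-1)(n-a)$. Requiring that $A_iv\in P$ for $i=3,\dotsc,a+2$ imposes $a(n-a)$ local
equations. These have a solution, since some nontrivial linear combination of the $A_i$ has a
kernel. So their solutions have dimension at least $a-1$. They give distinct subspaces
$F_a=P\oplus\Bbbk v$ satisfying our conditions, and (ii) fails.

The last case is $\alpha=\{1,2n{-}1\}$ with $n$ even. The three Schubert conditions
\[
   F_1\subset E^1_n\,,\qquad F_{2n-1}^\perp\subset E^2_n\,,\qquad
   F_1+F_{2n-1}^\perp\subset E^3_{n+1}
\]
have codimensions $n$, $n$, and $2n-2$, whose sum exceeds $\dim\Fl_\alpha=4n-3$. Besides
$E^3_n$, there is a second maximal isotropic subspace between $E^3_{n-1}$ and $E^3_{n+1}$. It
belongs to the other family, so it contains lines $\ell_1\subset E^1_n$ and
$\ell_2\subset E^2_n$. The flag $\ell_1\subset\ell_2^\perp$ satisfies all three conditions.
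This completes the proofs of Theorems~\ref{T:main} and~\ref{T:odd}.

\end{document}
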